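# Return to Isotropy in Turbulent Transport at a Rate Independent of the Order

Claude

*Autonomous unpublished manuscript*

## Abstract

The decay of anisotropy at small scales is governed by the gap between the anisotropic and the isotropic scaling exponents. For the Kraichnan model this gap is known exactly at second order. At higher orders it is known from expansions that do not control the limit of large order, where the statistics is dominated by cliffs. We bound the gap at all orders without any expansion. In every dimension $d\ge2$ and for every velocity exponent $1<\epsilon<2$, including the Kolmogorov value $4/3$, the gap exceeds a positive constant independent of the order. With a mean gradient the bound grows linearly with the angular momentum $j$, and it also applies to the probability of a cliff. Odd and even structure functions therefore cannot saturate at a common exponent. An order-independent gap survives the addition of a homogeneous shear. For $0<\epsilon\le1$ we obtain a positive gap with an explicit dependence on the order. The proof extracts from the velocity an independent rigid rotation at each scale.

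## 1. Introduction

Turbulent fields are driven anisotropically, yet their small scales are expected to be isotropic. The SO($d$) decomposition, reviewed by Biferale and Procaccia [1], makes this expectation quantitative. The structure function of order $n$ is projected on sectors of angular momentum $j$, each with its own exponent $\xi^{(n)}_j$. The gap $\xi^{(n)}_j-\xi^{(n)}_0$ is the rate at which sector $j$ becomes negligible.

The main example in [1] is Kraichnan's passive scalar [2]. To first order in the velocity exponent $\epsilon$, its gap is positive and independent of $n$. This suggests that the whole distribution of increments becomes isotropic. However, the expansion is made at fixed $n$, and it does not reach the strongest fluctuations. These are the ones usually held responsible for the persistence of anisotropy.

We prove that for $1<\epsilon<2$ the gap stays open as $n\to\infty$. The mechanism is simple. Part of the velocity at scale $R$ rotates everything inside a ball of radius $R$ rigidly. It changes the orientation of a small structure and leaves its strength unchanged. Even after selecting events whose probability is a power of the scale, this rotation remains active at a finite fraction of the scales.

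Sect. 2 recalls earlier work, and Sect. 3 defines the model and states the results. Sect. 4 derives the basic inequality, from which Sect. 5 obtains the gaps. Sect. 6 discusses consequences and limitations. Auxiliary estimates are proved in the appendices.

## 2. Historical Review

### 2.1 Exponents in the Anisotropic Sectors

Anomalous scaling in the Kraichnan model was traced to zero modes in [3]. At second order the anisotropic exponents are the positive roots of [4]

$$\xi(\xi+d-2+\epsilon)=\frac{d-1+\epsilon}{d-1}\,j(j+d-2).\tag{1}$$

For even $n$ and even $j\le n$, the central formula of [1], due to [5], gives

$$\xi^{(n)}_j-\xi^{(n)}_0=\epsilon\,\frac{(d+1)\,j(j+d-2)}{2(d+2)(d-1)}+O(\epsilon^2).\tag{2}$$

The expansion has been carried to order $\epsilon^3$, again at fixed $n$ [6].

### 2.2 Cliffs and the Persistence of Anisotropy

Scalar fields develop cliffs, whose alignment with the mean gradient is the usual explanation of the persistent odd moments [7,8]. Instanton calculations [9] and simulations [8] indicate that cliffs also make the isotropic exponents saturate. If the cliffs kept a finite directional bias at small scales, one would expect the gap to close at large $n$. A narrowing of the gap with $n$ is noted in [1] for measured velocity exponents.

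### 2.3 Rigorous Results

Hakulinen bounded the multi-point correlation functions [10]. Anomalous dissipation and sharp second-order regularity are established [11], and so is a sharp higher-moment regularity threshold for the initial value problem [12]. These works do not compare the sectors at higher orders. A recent survey lists the rigorous understanding of the higher exponents as open [13]. We know of no earlier lower bound on the gap that is uniform in $n$.

## 3. The Model and the Statistical Objects

### 3.1 Kraichnan's Model

The scalar obeys $\partial_tT+\mathbf u\cdot\nabla T=\kappa\nabla^2T+f$ in $\mathbb R^d$, $d\ge2$, in the Stratonovich sense. The velocity is centered and Gaussian, with

$$\langle u^\alpha(\mathbf x,t)u^\beta(\mathbf 0,0)\rangle=D_0\,\delta(t)\int\frac{(\delta^{\alpha\beta}-p^\alpha p^\beta/p^2)\,e^{i\mathbf p\cdot\mathbf x}}{(1+p^2)^{(d+\epsilon)/2}(1+\lambda^2p^2)^4}\,d\mathbf p .\tag{3}$$

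Here $0<\epsilon<2$ and the outer scale is 1. We fix $D_0(d,\epsilon)$ so that $\mathbf u(\mathbf x)-\mathbf u(\mathbf y)$ has total variance rate at most $|\mathbf x-\mathbf y|^\epsilon$. The cutoff $\lambda>0$ makes the classical theory of stochastic flows applicable [14]. The inertial range is reached as $\eta=\max(\lambda,\kappa^{1/\epsilon})\to0$.

The scalar is observed at time 0. For $0\le t\le1$ we assume that $T(\cdot,-t)$ has homogeneous increments and is independent of the later velocity and source. We also assume that for every $q\ge1$

$$\langle|T(\mathbf x,-t)-T(\mathbf y,-t)|^q\rangle^{1/q}\le C_q(1+|\mathbf x-\mathbf y|),\tag{4}$$

uniformly in $t$ and $\eta$. Two ways of injecting anisotropy are considered.

- **(G) Mean gradient.** Here $f=0$ and $\langle T(\mathbf x)-T(\mathbf y)\rangle=\mathbf g\cdot(\mathbf x-\mathbf y)$ with $\mathbf g\ne0$. The assumptions hold if, at a fixed time before $-1$, the scalar equals $\mathbf g\cdot\mathbf x$ plus an independent bounded homogeneous field.
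- **(S) Random source.** The scalar is stationary. The source is centered, Gaussian, homogeneous, white in time and independent of $\mathbf u$. Its spatial covariance $\Phi\in C^2$ is nonconstant and may be anisotropic. Appendix C verifies (4) for $d\ge3$, compactly supported $\Phi$ and $\kappa\ge\lambda^\epsilon$.

### 3.2 The Statistical Objects

Put $\Delta(\mathbf r)=T(\mathbf r,0)-T(\mathbf 0,0)$. An overbar denotes the average over directions of $\mathbf r$. Let $Y_j$ be any real spherical harmonic of degree $j\ge1$ with $\overline{Y_j^2}=1$. For integers $n\ge2$ define

$$S^{(n)}_j(r)=\overline{\langle\Delta^n\rangle\,Y_j},\qquad S^{(n)}_0(r)=\overline{\langle|\Delta|^n\rangle}.$$

We do not assume pure power laws. The *gap* $\delta^{(n)}_j$ is the supremum of the numbers $\delta$ such that

$$\limsup_{\eta\to0}\,|S^{(n)}_j(r)|/S^{(n)}_0(r)=O(r^\delta)\qquad(r\to0).$$

The exponent $\xi^{(n)}_0$ is the infimum of the numbers $\xi$ such that $\liminf_{\eta\to0}S^{(n)}_0\ge r^\xi$ for all small $r$. When power laws hold, $\delta^{(n)}_j=\xi^{(n)}_j-\xi^{(n)}_0$.

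Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $\epsilon$ and may change from line to line. The positive constant $c'$ and the constants in $O(\cdot)$ may depend on all fixed parameters, but not on $r$ or $\eta$. Estimates are meant for small $r$ and then for sufficiently small $\eta$.

In case (S) the second-order balance gives (Appendix C)

$$S^{(2)}_0(r)\ge c'r^{2-\epsilon}.\tag{5}$$

Jensen's inequality, applied to (5) or to $\langle\Delta\rangle=\mathbf g\cdot\mathbf r$, shows that $\xi^{(n)}_0\le n$ in both cases.

### 3.3 Statement of the Results

**Result I.** *Let $1<\epsilon<2$. For all $n\ge2$ and $j\ge1$,*

$$\delta^{(n)}_j\ge c\,j\quad\text{in case (G)},\qquad \delta^{(n)}_j\ge\min(c\,j,\tfrac12)\quad\text{in case (S)}.\tag{6}$$

*The constant $c$ does not depend on $n$, on $j$ or on the injection.*

**Result II.** *Let $1<\epsilon<2$, in case (G). For a Lipschitz function $F:\mathbb R\to[0,1]$, which may depend on $r$, put $P_j=\overline{\langle F(\Delta)\rangle Y_j}$ and $P_0=\overline{\langle F(\Delta)\rangle}$. For every $K\ge1$,*

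$$|P_j|\le O\big(r^{cj^2/(j+K)}\big)\,P_0+O(r^K),\tag{7}$$

*with constants independent of $F$. Moreover, there is $T_*>0$, independent of $r$, such that $|P_j|/P_0=O(r^{cj})$ whenever $F=1$ on $[T_*,\infty)$.*

**Result III.** *Let $1<\epsilon<2$, in case (G). Add to the velocity a mean flow $\mathsf S\mathbf x$ with $\operatorname{tr}\mathsf S=0$ and $\mathsf S^{T}\mathbf g=0$. Then $\delta^{(n)}_j\ge c$ for all $n\ge2$ and $j\ge1$.*

**Result IV.** *Let $0<\epsilon\le1$ and $\vartheta>1/\epsilon$. In both cases, for all $n\ge2$ and $j\ge1$,*

$$\delta^{(n)}_j\ge c_\vartheta\,\big(\xi^{(n)}_0+\ln n\big)^{-\vartheta},\tag{8}$$

*where $c_\vartheta>0$ depends only on $d$, $\epsilon$ and $\vartheta$.*

## 4. The Lagrangian Approach to Anisotropy

### 4.1 Representation of the Increments

We run time backward and use the frame of Belinicher and L'vov [15], attached to the fluid trajectory $\mathbf z_t$ that ends at the origin. A particle started at $\mathbf x$ obeys the Itô equation

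$$dX^{\mathbf x}=w(dt,X^{\mathbf x})+\sqrt{2\kappa}\,dB .\tag{9}$$

By homogeneity and Lévy's theorem, $w(t,\mathbf x)$ has the law of $\int_0^t[\mathbf u(\mathbf x,s)-\mathbf u(\mathbf 0,s)]ds$. Different particles have independent molecular noises $B$, and $E_B$ averages over these alone. The variance rate of $X$ is at most $C(|X|+\eta)^\epsilon$. The Burkholder–Davis–Gundy inequality therefore gives

$$\langle|X^{\mathbf x}_t|^q\rangle^{1/q}=O\big(|\mathbf x|+\eta+t^{1/(2-\epsilon)}\big).\tag{10}$$

Fix $t\le1$ and let $\psi(\mathbf x)=T(\mathbf z_t+\mathbf x,-t)-T(\mathbf z_t,-t)$. By homogeneity, $\psi$ is independent of $w$ on $[0,t]$, and it obeys (4). The Feynman–Kac formula reads

$$\Delta=\Delta_\psi+\Delta_f,\qquad \Delta_\psi=E_B\big[\psi(X^{\mathbf r}_t)-\psi(X^{\mathbf 0}_t)\big].\tag{11}$$

In case (G), $\Delta_f=0$. In case (S), given the velocity and $\psi$, the term $\Delta_f$ is centered and Gaussian with variance

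$$\int_0^tds\int\hat\Phi(d\mathbf p)\,\Big|E_B\big[e^{i\mathbf p\cdot X^{\mathbf r}_s}-e^{i\mathbf p\cdot X^{\mathbf 0}_s}\big]\Big|^2 ,\tag{12}$$

where $\hat\Phi$ is the spectral measure of $\Phi$.

### 4.2 Confinement of the Particles

A particle can travel far because the velocity is exceptional, or by chance in an ordinary velocity. The second possibility is much rarer, as the following estimate shows. It is proved in Appendix A.

**Confinement estimate.** *There is $\rho_0(d,\epsilon)$ with the following property. Let $\rho\ge\rho_0$, $R\ge2\rho\eta$ and $\nu\ge1$, and take a time interval of length $R^{2-\epsilon}/(\nu\rho)$. There is an event $G$, determined by the increments of $w$ on this interval, such that for every starting point $|\mathbf x|\le R$*

$$\mathbb P(G^c)\le e^{-\nu\mathcal B},\qquad \mathbb P\big(G\cap\{\sup|X^{\mathbf x}|\ge2R\}\big)\le e^{-\nu\mathcal L}.\tag{13}$$

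*The rates are*

$$\begin{aligned}&\mathcal B=c\rho,&&\mathcal L=c\rho\,(R/\eta)^{\epsilon-1}&&(\epsilon>1),\\&\mathcal B=c\rho^{\epsilon}/\ln^2\rho,&&\mathcal L=c\rho^{1+\epsilon}&&(\epsilon\le1).\end{aligned}\tag{14}$$

In this section all radii exceed $r$, so we evaluate $\mathcal L$ at $R=r$. We enlarge $\rho_0$ when needed.

### 4.3 Extraction of the Rigid Rotations

Divide backward time into $L=\lfloor\frac14\log_4(1/r)\rfloor$ consecutive blocks. Block $k=1,\dots,L$ has radius $R_k=4^kr$ and duration $\tau_k=R_k^{2-\epsilon}/\rho$. Then $R_L\le r^{3/4}$, and the total duration satisfies $t_*\le R_L^{2-\epsilon}$. We use (11) with $t=t_*$.

The Cameron–Martin norm [16] of a solenoidal field $V$, for the covariance (3), is given by

$$\|V\|^2=C\int|\hat V|^2(1+p^2)^{(d+\epsilon)/2}(1+\lambda^2p^2)^4\,d\mathbf p .$$

For a fixed smooth, compactly supported, solenoidal profile $V_0$, rescaling $\mathbf p$ gives

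$$\|R\,V_0(\cdot/R)\|^2\le CR^{2-\epsilon}\qquad(\lambda\le R\le1).\tag{15}$$

Let $J_a$ be the generators of rotations in the coordinate planes, so that $\sum_aJ_a^2=-(d-1)$. In block $k$ put $V_a(\mathbf x)=\chi(|\mathbf x|/R_k)J_a\mathbf x$. Here $\chi$ is smooth, compactly supported and equal to 1 on $[0,2]$. These fields are solenoidal and vanish at the origin.

Take $\sigma_k^2=c_1R_k^{\epsilon-2}$. By (15) we can fix $c_1(d,\epsilon)>0$ so that $\sigma_k^2\sum_a\|V_a\|^2\le1$. Subtracting $\sigma_k^2\sum_aV_a\otimes V_a$ from the spatial covariance of $w$ then leaves a nonnegative, rotation-invariant covariance. Let $\omega_k$ be a Gaussian field, Brownian in time, with this covariance. Let $\beta_k=(\beta_k^a)$ be standard Brownian motions. All the $\omega_k$ and $\beta_k$ are independent.

Define the rotation $O_k(t)$ by $dO_k=\sigma_k\sum_aJ_aO_k\circ d\beta^a_k$, starting from the identity. Write $O_k$ for its final value, and put $Q_k=O_1\cdots O_k$ with $Q_0=1$. In block $k$ set

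$$\begin{aligned}w_k(dt,\mathbf x)&=O_k(t)\,\omega_k\big(dt,O_k(t)^{-1}\mathbf x\big)+\sigma_k\sum_aV_a(\mathbf x)\,d\beta_k^a,\\ w(dt,\mathbf x)&=Q_{k-1}\,w_k\big(dt,Q_{k-1}^{-1}\mathbf x\big).\end{aligned}\tag{16}$$

By rotation invariance, both $w_k$ and this $w$ have the law of the original field. We may therefore use (16) as the velocity. This is a localized version of the skew-product decomposition of stochastic flows [17].

Write $X=Q_{k-1}O_k(t)\tilde X$. As long as $|\tilde X|<2R_k$, Itô's formula gives

$$d\tilde X=\omega_k(dt,\tilde X)+\tfrac12(d-1)\sigma_k^2\tilde X\,dt+\sqrt{2\kappa}\,d\tilde B ,\tag{17}$$

where $\tilde B$ is a Brownian motion independent of all $\omega_k$ and $\beta_k$. Given these fields, $\tilde X$ is a Markov process whose transition across block $k$ depends only on $(\omega_k,\beta_k)$. By (17), *the contribution of paths that stay in $|\mathbf x|<2R_k$ does not depend on $\beta_k$.*

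### 4.4 Counting the Free Blocks

Apply (13) to $w_k$ with $R=2^iR_k$ and $\nu=2^{i(2-\epsilon)}$, for $i=0,1,\dots$, and call the events $G_{k,i}$. Let $\gamma_k$ be the least $i\ge0$ such that $G_{k,i'}$ holds for all $i'\ge i$. Since $\nu\ge c(i+1)$,

$$\mathbb P(\gamma_k\ge m)\le e^{-bm}\quad(m\ge1),\qquad b=c\mathcal B .$$

Put $\gamma'_k=\max(\gamma_k,1)$ if $\mathbb P(\gamma_k>0\,|\,\omega_k)>e^{-b/2}$, and $\gamma'_k=\gamma_k$ otherwise. The $\gamma'_k$ are independent, and Markov's inequality gives

$$\mathbb P(\gamma'_k\ge m)\le2e^{-bm/2}.\tag{18}$$

Define $q_0=0$ and $q_k=(q_{k-1}-1)_++\gamma'_k$. We call block $k$ *free* if $q_k=0$, and write $\mathcal F$ for the set of free blocks. This set does not depend on the particles.

Now release $2n$ particles in $|\mathbf x|\le r$. Let $v_k$ be the least $i\ge0$ such that all of them stay in $|\mathbf x|<2^{i+1}R_k$ during block $k$, with $v_0=0$. They begin block $k$ within the radius $2^{(v_{k-1}-1)_+}R_k$. Put

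$$D_k=\big(v_k-(v_{k-1}-1)_+-\gamma_k\big)_+ .$$

Suppose that $D_k\ge m\ge1$, and take $i=v_k-1\ge m-1$. Then $G_{k,i}$ holds, all particles start within $2^iR_k$, and one of them reaches $2^{i+1}R_k$. Summing (13) over $i$ and over the particles gives

$$\mathbb P(D_k\ge m\,|\,\text{earlier blocks})\le2n\,e^{-lm},\qquad l=c\mathcal L .\tag{19}$$

Let $\mathcal X=\{k\in\mathcal F:v_k>0\}$ be the set of free blocks in which some particle leaves the rigidly rotating ball. We claim that

$$L-|\mathcal F|\le\sum_k\gamma'_k,\qquad|\mathcal X|\le\sum_kD_k .\tag{20}$$

Set $\gamma'_{L+1}=D_{L+1}=0$. Summing the recursion for $q_k$ gives $0\le q_{L+1}=\sum\gamma'_k-(L-|\mathcal F|)$, which is the first inequality. Let $q^*_k$ solve the same recursion with $\gamma'_k+D_k$ in place of $\gamma'_k$. By induction $q^*_k\ge\max(q_k,v_k)$. The second inequality then follows from

$$0\le q^*_{L+1}-q_{L+1}=\sum_kD_k-\#\{k\le L:q_k=0<q^*_k\}.$$

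### 4.5 Projection on an Anisotropic Sector

Fix a direction $\mathbf e$. Start $n$ particles $X_i$ at $r\mathbf e$ and $n$ particles $X'_i$ at the origin. By isotropy of $w$, rotating $\mathbf r$ by a Haar-distributed $\Omega$ is equivalent in law to replacing $\psi$ by $\psi\circ\Omega$. The rotation $\Omega'=\Omega Q_L$ is again Haar-distributed and independent of $\psi$ and of all the noises. At time $t_*$ put

$$\Theta=\prod_{i=1}^n\big[\psi(\Omega'\tilde X_i)-\psi(\Omega'\tilde X'_i)\big],\qquad H=E_B\Theta,\qquad \mathcal Y=Y_j\big(\Omega'O_L^{-1}\cdots O_1^{-1}\mathbf e\big).$$

Then

$$\overline{\langle\Delta_\psi^n\rangle Y_j}=\langle H\mathcal Y\rangle,\qquad\overline{\langle|\Delta_\psi|^n\rangle}=\langle|H|\rangle .\tag{21}$$

Let $\pi$ be the orthogonal representation of SO($d$) on harmonics of degree $j$, and let $N_j$ be its dimension. The factor $\mathcal Y$ is a matrix element of $\pi(\Omega')\pi(O_L)^{T}\cdots\pi(O_1)^{T}$ between two vectors of norms 1 and $N_j^{1/2}$.

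**Contraction in a free block.** The Casimir operator equals $-j(j+d-2)$. Hence $\langle\pi(O_k)\rangle$ is $e^{-x}$ times the identity, with $x=c_1j(j+d-2)/(2\rho)$.

Condition on $\psi$, on $\Omega'$, on all pairs $(\omega_k,\gamma_k)$, and on the $\beta_k$ of the blocks that are not free. Call this information $\mathcal G$. The remaining $\beta_k$ are conditionally independent. Given $\omega_k$, each has been conditioned only on an event of probability at least $1-e^{-b/2}$. Thus, for $k\in\mathcal F$,

$$\big\|\langle\pi(O_k)\,|\,\mathcal G\rangle\big\|\le e^{-x}+2e^{-b/2}\le e^{-\mu},\qquad\mu=\begin{cases}cj^2/\rho,&\epsilon>1,\ \rho\ge Cj,\\ c/\rho,&\epsilon\le1.\end{cases}\tag{22}$$

In the first case we used $c/\rho\le x\le b/4$ and $e^{-x/2}-e^{-x}\ge\frac x2e^{-x}$. In the second we used $x\ge c/\rho$ and $\rho e^{-b/2}\to0$ as $\rho\to\infty$.

**Removal of rare escapes.** Choose $\alpha=c/(\rho\ln\rho)\le\frac14$ so that $\alpha\ln(2e/\alpha)\le\mu/8$. Define

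$$H'=\mathbf 1_{\{|\mathcal F|\ge L/2\}}\,E_B\big[\Theta\,\mathbf 1_{\{|\mathcal X|\le\alpha L\}}\big].$$

We need $l\ge2\ln(2n)$ and $\alpha l\ge b$. For $\epsilon>1$ both hold once $\eta$ is small, *with no condition linking $\rho$ to $n$*. For $\epsilon\le1$ they hold by (14) when $\rho\ge C\ln n$.

By (18) and (19), $e^{b\gamma'_k/4}$ and $e^{lD_k/4}$ have means at most 2 given the earlier blocks. Also $\langle\Theta^2\rangle=O(1)$ by (4) and (10). The Cauchy–Schwarz and Markov inequalities, with (20), now give

$$\langle|H-H'|\rangle\le\langle\Theta^2\rangle^{1/2}\big(2^Le^{-bL/8}+2^Le^{-\alpha lL/4}\big)^{1/2}=O(r^{c\mathcal B}).\tag{23}$$

**Averaging over the rotations.** Split $H'$ according to the value of $\mathcal X$. By Sect. 4.3, each term involves at most $\alpha L$ of the free $\beta_k$. These terms may cancel strongly, so we regroup them by Hoeffding's decomposition [18], whose components are controlled by $H'$ itself.

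Let $E_k$ average $\beta_k$ over its conditional law. Then $H'=\sum_{A\subset\mathcal F}H_A$, where

$$H_A=\prod_{k\in A}(1-E_k)\prod_{k\in\mathcal F\setminus A}E_k\;H' .$$

The component $H_A$ vanishes if $|A|>\alpha L$, and $\langle|H_A|\,|\,\mathcal G\rangle\le2^{|A|}\langle|H'|\,|\,\mathcal G\rangle$. It does not depend on $\beta_k$ for $k\in\mathcal F\setminus A$. For a nonzero component there are at least $L/4$ such blocks. We average their rotations inside $\mathcal Y$ and use (22). Since there are at most $(e/\alpha)^{\alpha L}$ sets $A$ with $|A|\le\alpha L$,

$$|\langle H'\mathcal Y\rangle|\le N_j^{1/2}(2e/\alpha)^{\alpha L}e^{-\mu L/4}\langle|H'|\rangle\le N_j^{1/2}e^{-\mu L/8}\langle|H'|\rangle .$$

Together with (21) and (23), this yields the basic inequality

$$\Big|\overline{\langle\Delta_\psi^n\rangle Y_j}\Big|\le O(r^{c\mu})\,\overline{\langle|\Delta_\psi|^n\rangle}+O(r^{c\mathcal B}).\tag{24}$$

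It holds for any $\psi$ that is independent of $w$ and obeys (4).

## 5. The Gaps in the Anisotropic Sectors

### 5.1 Structure Functions

In case (G), $\Delta=\Delta_\psi$. In case (S), let $\|\cdot\|_n$ be the $L^n$ norm over the ensemble and the directions. The measure $\hat\Phi$ has a finite second moment, so (10) and (12) give

$$\|\Delta_f\|_n=O(R_Lt_*^{1/2})=O(r^{3/2-3\epsilon/8}).$$

By (5), $\|\Delta\|_n\ge c'r^{1-\epsilon/2}$, and hence $\|\Delta_f\|_n=O(r^{1/2})\|\Delta\|_n$. By Hölder's inequality, replacing $\Delta_\psi$ by $\Delta$ changes each moment in (24) by $O(r^{1/2})S^{(n)}_0$. Therefore

$$\frac{|S^{(n)}_j|}{S^{(n)}_0}\le O(r^{c\mu})+\frac{O(r^{c\mathcal B})}{S^{(n)}_0}+O(r^{1/2}),\tag{25}$$

where the last term is absent in case (G).

For $\epsilon>1$, Appendix B provides a constant $K_0(d,\epsilon)$ such that at every order

$$S^{(n)}_0(r)\ge c'r^{K_0}.\tag{26}$$

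Take $\rho=Cj$, with $C$ so large that (22) applies and the exponent $c\mathcal B$ in (25) exceeds $K_0+j$. Then $\mu\ge cj$. Since this choice does not involve $n$, Result I follows.

For $\epsilon\le1$, take $\rho=C_\vartheta(\xi^{(n)}_0+\ln n)^\vartheta$. Since $\vartheta\epsilon>1$, a large $C_\vartheta$ ensures both $\rho\ge C\ln n$ and $c\mathcal B\ge\xi^{(n)}_0+2$. The middle term of (25) is then $O(r)$, and $\mu=c/\rho$. This proves Result IV.

### 5.2 The Probability of Cliffs

Let $\epsilon>1$ and repeat Sect. 4.5 with a single pair of particles, now taking

$$H=F(E_B\Theta),\qquad H'=\mathbf 1_{\{|\mathcal F|\ge L/2\}}\,F\big(E_B[\Theta\,\mathbf 1_{\{\mathcal X=\emptyset\}}]\big).$$

This $H'$ depends on none of the free $\beta_k$. Hence $|\langle H'\mathcal Y\rangle|\le N_j^{1/2}e^{-\mu L/2}\langle H'\rangle$. By (18)–(20),

$$\langle|H-H'|\rangle\le2^Le^{-bL/8}+\operatorname{Lip}(F)\,\langle\Theta^2\rangle^{1/2}(2Le^{-l})^{1/2}.$$

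The last term vanishes as $\eta\to0$, so the choice $\rho=C(j+K)$ gives (7).

Appendix B shows that $P_0\ge c'r^{K_0}$ when $F=1$ on $[T_*,\infty)$. Taking $K=K_0+j$ completes the proof of Result II.

### 5.3 Homogeneous Shear

A mean flow couples the sectors in the equations for the correlation functions. In (9) it only adds the drift $-\mathsf SX\,dt$.

Let $U_{\mathsf S}$ be a smooth, compactly supported, solenoidal field equal to $-\mathsf S\mathbf x$ in the unit ball. By (A.1), a particle leaves this ball before $t_*$ with probability $O(e^{-c/t_*})$. Replacing the drift by $U_{\mathsf S}$ therefore changes the moments by less than any power of $r$.

By the Cameron–Martin theorem, adding $U_{\mathsf S}$ to the velocity amounts to inserting a density $\mathcal D$ in the averages. Its logarithm is Gaussian, with mean and variance $O(t_*)$. Hence $|\mathcal D-1|\le t_*^{1/4}$ outside an event of probability smaller than any power of $r$.

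Thus, for every $K$, the signed and absolute moments of $\Delta$ differ from those of the unsheared $\Delta_\psi$, built from the same $\psi$, by at most

$$t_*^{1/4}\langle|\Delta_\psi|^n\rangle+O(r^K).$$

Inequality (25) follows, with its last term replaced by $O(r^{3(2-\epsilon)/16})$. The bound (26) also holds with shear (Appendix B). This proves Result III.

## 6. Concluding Discussion

Formula (2) gives a common rate of isotropization for all moments, to first order in $\epsilon$. For $1<\epsilon<2$ we have shown that the exact rates have a common positive lower bound. In case (G) this bound is linear in $j$, like the second-order exponents (1) at large $j$.

Suppose that the scalar starts as $\mathbf g\cdot\mathbf x$. Then $\Delta$ is linear in $\mathbf g$, so an odd moment contains only odd sectors $j\le n$. Result I and the Cauchy–Schwarz inequality give, in every direction and for every odd $n\ge3$,

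$$|\langle\Delta^n\rangle|\le O(r^{c})\,\big(S^{(n-1)}_0S^{(n+1)}_0\big)^{1/2}.$$

The odd and even exponents therefore cannot approach the same limit. Result II gives the reason: the directional bias of the cliffs vanishes as a power of their width. This is compatible with a hyperskewness that grows at small scales, since that quantity compares moments of different orders [1].

All our statements about the gaps are lower bounds. We have not proved that pure power laws exist, or that the exponents increase from each sector to the next. The constant $c$ has not been optimized, and the prefactors may depend on $n$. For $\epsilon\le1$, Result IV leaves open whether the gap closes as $n\to\infty$.

## Appendix A. Proof of the Confinement Estimate

We compare the particle with fluid trajectories on dyadic time intervals, in the spirit of Davie's uniqueness argument [19]. We use only that $w$ is a smooth martingale field with two bounds on its variance rates. The rate is at most $|\mathbf x-\mathbf y|^\epsilon$ for differences, and at most $(20R)^\epsilon$ at the origin.

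A continuous martingale $N$ in $\mathbb R^d$ with total quadratic variation at most $v$ satisfies

$$\mathbb P(\sup|N-N_0|\ge y)\le2d\,e^{-y^2/(2dv)}.\tag{A.1}$$

We always apply this after stopping at displacement $y$.

Choose

$$\begin{aligned}&M=\lfloor\log_2(R/\eta)\rfloor,&&a_m=c\,2^{-m(\epsilon-1)/4}&&(\epsilon>1),\\&M=\lceil\log_2\rho\rceil,&&a_m=c/M&&(\epsilon\le1),\end{aligned}$$

with $c$ such that $\sum_{m=0}^Ma_m\le1/100$. Measure lengths in units of $R$ and times in units of $R^{2-\epsilon}$. The interval then has length $1/(\nu\rho)$, and $\kappa\le2^{-M\epsilon}$.

At level $m\le M$, divide the interval into $2^m$ equal parts. Put $h_m=a_m2^{-m}$ and fix an $h_m$-net of the ball $|\mathbf x|\le2$ with at most $Ch_m^{-d}$ points. A *reference path* of level $m$ is a solution of $dZ=w(dt,Z)$ on one of these parts, started from a point of the net.

**The good event.** Let $G$ be the event that the following two conditions hold.

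1. Every reference path of level 0 stays within $1/2$ of its starting point.
2. Let $Z$ be any reference path of level $m<M$, and $Z'$ any reference path of level $m+1$ on one half of its interval. If $\ell$ is their distance at the start of this half, then $|Z-Z'|\le\ell+a_m(\ell+2^{-m})$ throughout it.

Each instance of condition 1 fails with probability at most $2d\,e^{-c\nu\rho}$. In condition 2 the stopped difference has variance rate at most $C(\ell+2^{-m})^\epsilon$. Conditionally on the past, (A.1) bounds its failure probability by

$$2d\exp\big(-c\,\nu\rho\,a_m^2\,2^{m(\epsilon-1)}\big).$$

For $\epsilon>1$ there are at most $C^{m+1}$ instances at level $m$, and $a_m^22^{m(\epsilon-1)}\ge c(m+1)$. For $\epsilon\le1$ there are at most $\rho^C$ instances in all, and $\rho a_m^22^{m(\epsilon-1)}\ge c\rho^\epsilon/\ln^2\rho$. For large $\rho_0$, summation gives the first bound in (13).

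**Accumulation of errors.** Stop the particle $X$ when it reaches $|\mathbf x|=2$. On a dyadic interval $I$ that begins before this time, take the reference path $Z_I$ started at the net point nearest to $X$. Let $e(I)$ be the maximum of $|X-Z_I|$ on $I$, up to the stopping time. Put $e(I)=0$ for later intervals.

Let $I$ have level $m$ and halves $I_1,I_2$, and suppose that $G$ holds. The paths $Z_I$ and $Z_{I_1}$ start within $2h_m$ of each other, so they stay within $5h_m$. If the particle has not been stopped by the midpoint, $Z_I$ and $Z_{I_2}$ are there within $e(I_1)+6h_m$. Applying condition 2 again gives

$$e(I)\le(1+a_m)\big[e(I_1)+e(I_2)\big]+13h_m .$$

Let $\mathcal E_m$ be the sum of $e(I)$ over level $m$. Then $\mathcal E_m\le(1+a_m)\mathcal E_{m+1}+13a_m$, and so $\mathcal E_0\le e^{0.01}(\mathcal E_M+0.13)$. If $\mathcal E_M\le1/4$, then $\mathcal E_0<0.4$ and $|X|\le1+0.01+0.5+0.4<2$. On $G$, an escape therefore requires $\mathcal E_M>1/4$.

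**The finest level.** At level $M$ we have $e(I)\le h_M+e'(I)$, where $e'(I)$ is the maximal displacement of the martingale $X-Z_I$. For $y\ge y_0=2^{-M}/8$, its variance rate before displacement $y$ is at most $(h_M+y)^\epsilon+2d\kappa\le Cy^\epsilon$. Thus

$$\mathbb P\big(e'(I)>y\,|\,\text{past}\big)\le2d\exp\big(-c\,\nu\rho\,2^My^{2-\epsilon}\big).\tag{A.2}$$

Moreover, $\mathcal E_M>1/4$ implies $\sum_I(e'(I)-y_0)_+>1/10$.

For $\epsilon>1$, the probability that some $e'(I)$ exceeds $y_0$ is at most $2^{M+1}d\exp(-c\nu\rho2^{M(\epsilon-1)})$. This gives the stated $\mathcal L$.

For $\epsilon\le1$, use $y^{2-\epsilon}\ge y\,y_0^{1-\epsilon}$. The right side of (A.2) is then at most $2d\,e^{-\theta y}$, with $\theta=c\nu\rho^{1+\epsilon}$ and $\theta y_0\ge c\rho^\epsilon$. The conditional mean of $\exp[\frac\theta2(e'(I)-y_0)_+]$ is therefore at most $1+2d\,e^{-\theta y_0}\le2$. There are fewer than $2\rho$ intervals, so $\mathbb P(\mathcal E_M>1/4)\le2^{2\rho}e^{-\theta/20}$. This completes the proof of (13).

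## Appendix B. A Lower Bound on the Probability of a Cliff

Let $\epsilon>1$. As in the instanton arguments of [9], we exhibit a velocity fluctuation that pulls the two groups of particles apart in backward time.

Fix a small $\ell\le1/22$, independent of $r$. Use blocks with radii $R_k=2^kr/10$ and durations $\tau_k=R_k^{2-\epsilon}/\rho_0$, for $k=0,\dots,k_*$. Choose $k_*$ so that the last radius $R=R_{k_*}$ lies in $(\ell/2,\ell]$. The total duration is less than 1.

During block $k$, let $\mathbf y(t)$ move uniformly from $10R_k\hat{\mathbf r}$ to $20R_k\hat{\mathbf r}$. Take a smooth solenoidal $U_0$, equal to $10\hat{\mathbf r}$ for $|\mathbf x|\le2$ and zero for $|\mathbf x|\ge3$. Put

$$U(t,\mathbf x)=\tau_k^{-1}R_k\,U_0\big((\mathbf x-\mathbf y(t))/R_k\big).$$

This field equals $\dot{\mathbf y}$ within $2R_k$ of $\mathbf y(t)$, and it vanishes within $2R_k$ of the origin. By (15), $\int\|U\|^2dt\le C$ over the block. Let $\tilde{\mathbb P}$ be the law under which $\tilde w=w-\int U\,dt$ is distributed like the original field. On one block, each of $\mathbb P$ and $\tilde{\mathbb P}$ has a density with respect to the other whose second moment is at most $C$.

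Apply Appendix A to the two fields $\tilde w(dt,\cdot)$ and $\tilde w(dt,\mathbf y(t)+\cdot)$. Let $\mathcal A_k$ be the intersection of their good events. Then $\tilde{\mathbb P}(\mathcal A_k)\ge1/2$, and the Cauchy–Schwarz inequality gives $\mathbb P(\mathcal A_k)\ge2^{-K_0}$ for some $K_0(d,\epsilon)$. The blocks are independent and $2^{k_*+1}\le1/r$. Hence $\mathcal A=\bigcap_k\mathcal A_k$ satisfies

$$\mathbb P(\mathcal A)\ge r^{K_0}.$$

Consider a particle that starts block $k$ within $R_k$ of one of the two centers, $\mathbf 0$ or $\mathbf y$. By the same comparison, the probability that $\mathcal A_k$ occurs and the particle reaches the distance $2R_k$ from that center is at most $Ce^{-\mathcal L/2}$. This tends to zero with $\eta$. Since $2R_k=R_{k+1}$, we can iterate. Given $\mathcal A$, with probability tending to 1, throughout the last block

$$|X^{\mathbf r}-\mathbf y|<2R,\qquad|X^{\mathbf 0}|<2R .\tag{B.1}$$

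By (4) and (10), the exceptional paths contribute $o(1)$ to the conditional moments as $\eta\to0$.

**Mean gradient.** For $\hat{\mathbf r}\cdot\mathbf g\ge|\mathbf g|/2$, (B.1) gives $\langle\Delta\,|\,\mathcal A\rangle\ge3\ell|\mathbf g|-o(1)$. By (4), $\langle\Delta^2\,|\,\mathcal A\rangle=O(1)$. With $T_*=\ell|\mathbf g|$, the Paley–Zygmund inequality yields $\mathbb P(\Delta\ge T_*)\ge c'r^{K_0}$. This holds on a fixed cone of directions, which proves (26) and the bound used in Sect. 5.2.

With shear, use the shift $U-U_{\mathsf S}$. It cancels the mean flow in the unit ball, which contains both moving balls. For small $\ell$ its extra cost per block is bounded independently of $\mathsf S$.

**Random source.** Since $\Phi$ is nonconstant, $\hat\Phi$ gives positive mass to a compact set of nonzero wave vectors within an angle $\pi/6$ of some direction. Take $\hat{\mathbf r}$ in the same cone, and choose $\ell$ so that $22\ell p\le1$ on this set. Then (B.1) implies

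$$\sin(\mathbf p\cdot X^{\mathbf r})-\sin(\mathbf p\cdot X^{\mathbf 0})\ge Rp/2 .$$

The last block lasts at least $(\ell/2)^{2-\epsilon}/\rho_0$. Formula (12) and Jensen's inequality give $\langle\Delta^2\,|\,\mathcal A\rangle\ge c'$. Finally, $\langle|\Delta|^n\rangle\ge\mathbb P(\mathcal A)\langle\Delta^2\,|\,\mathcal A\rangle^{n/2}$, which proves (26).

## Appendix C. The Stationary State

The distance $s$ between two particles is a diffusion with the standard generator [2,20]

$$\mathcal M=\tfrac12s^{1-d}\,\partial_s\,s^{d-1}\mathcal K(s)\,\partial_s .$$

Here $\mathcal K$ is $4\kappa$ plus the variance rate of the longitudinal velocity difference. Stationarity gives $\mathcal MS^{(2)}_0=2\overline\Phi$, that is,

$$\partial_sS^{(2)}_0=\frac4{s^{d-1}\mathcal K(s)}\int_0^s\overline\Phi(s')\,s'^{\,d-1}ds' .$$

We have $\Phi(0)>0$, and $\mathcal K(s)\le5r^\epsilon$ when $s\le r$ and $\eta\le r$. Integration up to a small $r$ gives (5).

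Now let $d\ge3$ and $\kappa\ge\lambda^\epsilon$, and let $\Phi$ vanish outside a ball of radius $s_0$. From (3), $\mathcal K(s)\ge c\min(s^\epsilon,1)$. From any starting point, the mean time spent at distances below $s_0$ is at most

$$\frac2d\int_0^\infty\frac{\min(s,s_0)^d}{s^{d-1}\mathcal K(s)}\,ds ,$$

which is bounded uniformly in $\eta$. By Kac's moment formula, all moments of this time are uniformly bounded too.

Given the velocity, the stationary $T(\mathbf x)$ is Gaussian with variance $E_B\int_0^\infty\Phi(X_t-X'_t)\,dt$, where both particles start at $\mathbf x$. All moments of $T$ are therefore uniformly bounded, which implies (4).
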